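# The uniform power alternative for all two-dimensional Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a two-dimensional Artin group, $L$ the least common multiple of its labels, and $N=1\,440\,000\,L$. We prove that the $N$-th powers of any two elements of $A$ either commute or freely generate a free group. The exponent is optimal up to an absolute constant factor. We deduce a uniform Tits alternative for $A$.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with edge labels $m_{st}\ge2$, and let $A=A_\Gamma$ be its Artin group. Throughout, $A$ is *two-dimensional*: the labels $p,q,r$ of each triangle satisfy $1/p+1/q+1/r\le1$.

A group satisfies Wise's *power alternative* if for all elements $g,h$ there is $n\ge1$ such that $g^n,h^n$ commute or freely generate $F_2$. If one $n$ works for all pairs, it is a *uniform exponent*.

**Previous results.**

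- Martin [Mar, Theorems A and B] proved the Tits alternative for two-dimensional Artin groups. He proved the power alternative for those of hyperbolic type, with an exponent depending on the pair.
- Hagen, Martin and Sartori [HMS] found a uniform exponent, in most cases the optimal one, when $\Gamma$ is triangle-free and has no two adjacent edges labelled 2. They also gave a conditional reduction of the power alternative to complete graphs.
- Uniform exponents are known for right-angled Artin groups [Bau], even Artin groups of FC type [AF], and braid groups [LM]. Oh and Park [OP] give a non-uniform criterion for certain hierarchically hyperbolic groups.
- For triangle-free $\Gamma$, Gupta, Jankiewicz and Ng [GJN] proved uniform exponential growth of the finitely generated subgroups that are not virtually abelian.

**New results.** Let $L$ be the least common multiple of the labels, with $L=1$ if there are no edges. Put $N=1\,440\,000\,L$.

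**Theorem A.** *Let $A$ be any two-dimensional Artin group. For all $g,h\in A$, the elements $g^N,h^N$ commute or freely generate $F_2$. Conversely, every uniform exponent $n$ of $A$ satisfies $L\mid 2n$.*

**Theorem B.** *Let $\Sigma\subset A$ be finite. Either $\langle\Sigma\rangle$ is virtually abelian, or two words of length at most $2N+2$ in $\Sigma^{\pm1}$ freely generate $F_2$. In the second case the growth rate of $\langle\Sigma\rangle$ with respect to $\Sigma$ is at least $3^{1/(2N+2)}$.*

Theorem A removes the hyperbolicity hypothesis from Martin's Theorem B, and makes the exponent independent of the elements and of the number of generators. To my knowledge, the existence of an exponent is new in this generality, and uniformity is new even in hyperbolic type. Theorem B is a quantitative form of Martin's Theorem A. The constant is not optimised, and the bounds of [HMS] and [GJN] are better on the classes they treat.

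**Method.** To a loxodromic isometry of the Deligne complex we attach a convex set $Y$ and a height function. Gauss–Bonnet shows that the height varies little along geodesics missing $Y$, and this allows ping-pong.

Several ideas are borrowed. The estimates are modelled on the bounded geodesic image theorem of Masur and Minsky and on Behrstock's inequality. Treating the two elements differently according to translation length is suggested by Fujiwara's work on uniform exponents for pseudo-Anosov pairs. Rational angles in 2-complexes were exploited by Ballmann and Brin, and by Norin, Osajda and Przytycki. Section 4 is a uniform version of [Mar, Proposition C], and Lemma 5.3 adapts the tilings of flats in [MP] to strips.

## 2. The Deligne complex

We use standard CAT(0) geometry from [BH]. For a set $J$ of generators put $A_J=\langle J\rangle$. By van der Lek's theorem this is the Artin group of the induced subgraph. A real function *varies by at most $B$* on a set if the image of that set has diameter at most $B$.

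The Deligne complex $X$ has vertices $a\{1\}$, $a\langle s\rangle$ and $aA_{st}$, of *types* 0, 1 and 2, where $a\in A$, $s$ is a vertex of $\Gamma$, and $st$ is an edge. We use the following cells.

- A *spoke* labelled $s$ joins $a$ to $a\langle s\rangle$ and has length 1. Let $Z$ be the union of all spokes.
- A *mirror edge* joins $a\langle s\rangle$ to $aA_{st}$.
- A *kite* is a Euclidean quadrilateral with vertices $a,\ a\langle s\rangle,\ aA_{st},\ a\langle t\rangle$ and respective angles $\pi-\pi/m_{st},\ \pi/2,\ \pi/m_{st},\ \pi/2$.

The link of a type 0 vertex is $\Gamma$, with edge lengths $\pi-\pi/m_{st}\in[\pi/2,\pi)$. The link of a type 1 vertex is a complete bipartite graph between spokes and mirror edges, with edge lengths $\pi/2$. The link $\Lambda$ of the vertex $A_{st}$ has, for each $b\in A_{st}$, an edge of length $\pi/m_{st}$ joining $b\langle s\rangle$ to $b\langle t\rangle$.

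We use the following known facts.

1. $X$ is a complete CAT(0) space [CD]. Thus the link of each point has girth at least $2\pi$, and immersed link paths of length at most $\pi$ are geodesics.
2. Each $g\in A$ is elliptic or loxodromic [Bri]. We write $|g|$ for its translation length and $\operatorname{Min}(g)$ for the set where this is attained. The group $A$ is torsion-free, since its vertex stabilisers are.
3. Type 0 vertices, and interior points of spokes and kites, have trivial stabiliser. A type 1 vertex and its mirror edges have stabiliser $\langle r\rangle$, where $r$ is conjugate to a generator. This group acts simply transitively on the kites containing any one of these mirror edges.
4. For such $r$ and $j\neq0$, $\operatorname{Fix}(r^j)=\operatorname{Fix}(r)$. This set is called a *standard tree*. Every other nontrivial elliptic element fixes just one point [Mar, §2.4 and §3].

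Let $\chi:A\to\mathbb Z$ send every generator to 1. The letter $r$ will denote conjugates of generators.

**Lemma 2.1.**

(a) *If $g$ maps a type 1 vertex of $\operatorname{Fix}(r)$ into $\operatorname{Fix}(r)$, then $g$ commutes with $r$.*

(b) *If $g$ is elliptic and $n\ne0$, then $\operatorname{Fix}(g^n)=\operatorname{Fix}(g)$.*

(c) *The open unit ball about a vertex $v$ of type 0 or 1 lies in its open star. An element moving $v$ by less than 2 fixes $v$, and is trivial if it is a commutator.*

(d) *Every geodesic line meets $Z$, and $|g|\ge1$ for loxodromic $g$.*

(e) *Two elements acting on the same line by translations, possibly trivial, commute.*

*Proof.* (a) Applying $\chi$ shows that $r$ is the unique element with $\chi=1$ in the stabiliser of any type 1 vertex of $\operatorname{Fix}(r)$. Hence $grg^{-1}=r$.

(b) This is clear if $g=1$ or $\operatorname{Fix}(g^n)$ is a point. Otherwise $g^n=r^j$ with $j=n\chi(g)\neq0$. Then $g$ preserves $\operatorname{Fix}(r)$, so it commutes with $r$. Torsion-freeness gives $g=r^{\chi(g)}$.

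(c) In a cell containing $v$, the faces missing $v$ are at distance at least 1 from $v$. No cell has two vertices in one orbit, so distinct translates of $v$ have disjoint open stars. Finally, $\chi$ is injective on the stabiliser of $v$.

(d) The components of $X\setminus Z$ are open stars of type 2 vertices, so they are bounded. An axis of $g$ therefore passes within $1/2$ of a vertex $v$ of $Z$, and $2\le d(v,gv)\le|g|+1$.

(e) Their commutator fixes a point of $Z$. Apply (c). ∎

Let $X_J$ be the subcomplex spanned by the cosets contained in $A_J$. It is connected, and the description of the links shows that it is locally convex. So it is convex. Looking at a vertex of the smallest cell containing $x$ gives

$$x\in X_J\ \text{ and }\ gx\in X_J\quad\Longrightarrow\quad g\in A_J.\tag{2.1}$$

## 3. Special subgroups

Call $J$ *special* if it is of one of two kinds.

- A *Euclidean triangle* has labels $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
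- A *product* is a set $U\sqcup V$ with $|U|,|V|\ge2$ and $m_{uv}=2$ for all $u\in U$, $v\in V$.

In a product, two-dimensionality forbids edges inside $U$ or $V$. So $A_J=F(U)\times F(V)$, and $X_J=X_U\times X_V$ is a product of trees.

**Proposition 3.1.** *If $J$ is special or is an edge, then $72L$ is a uniform exponent for $A_J$.*

*Proof.* Having uniform exponent 1 passes to subgroups and finite direct products. It holds for free groups, and for pure braid groups by the theorem of Leininger and Margalit [LM]. This settles products.

For an edge labelled $m$, the kernel of the map to the Coxeter group has index $2m$. It is the fundamental group of the complement of $m$ lines through $0$ in $\mathbb C^2$, namely $\mathbb Z\times F_{m-1}$.

The $(3,3,3)$ group embeds in the 3-strand braid group of the punctured plane, and the $(2,4,4)$ group is the 2-strand braid group of the twice punctured plane [All]. Both therefore embed in the braid group $B_4$, where 12th powers are pure.

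The $(2,3,6)$ group is the affine Artin group of type $\widetilde G_2$. By [Ngu] it is the fundamental group of the space of regular orbits of the complexified affine Weyl group action. Dividing first by the translations, this space is $M/(S_3\times\langle\iota\rangle)$, where

$$M=\{(x,y,z)\in(\mathbb C^\times)^3:\ xyz=1,\ \text{and }1,x,y,z\text{ are distinct}\}$$

and $\iota$ inverts all coordinates. So $\pi_1(M/\iota)$ is a normal subgroup with quotient $S_3$.

Put $a=x+x^{-1}-2$, and define $b,c$ likewise from $y,z$. The triple $(a,b,c)$ determines $(x,y,z)$ up to $\iota$. Given $a$ and $b$, the possible values of $c$ are the roots of the classical trace relation

$$(a+2)^2+(b+2)^2+(c+2)^2-(a+2)(b+2)(c+2)=4.$$

This relation reads $q=abc$, where $q=(a+b+c)^2-4(ab+bc+ca)$. Also $a=(x-1)^2/x$ and $a-b=(x-y)(1-z)$. Hence $M/\iota$ is the set of triples of distinct numbers with $q=abc\ne0$. As $q$ is quadratic and $abc$ is cubic, projectivising gives

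$$M/\iota\cong\{[a:b:c]:\ abc\,q\ne0,\ \text{and }a,b,c\text{ are distinct}\}.$$

Write, uniquely, $[a^{-1}:b^{-1}:c^{-1}]=[\xi:\xi-1:\xi-\mu]$ with $\mu\neq0,1$. Put

$$p(\xi)=\xi(\xi-1)(\xi-\mu),\qquad \psi=2pp''-(p')^2.$$

At $(\xi^{-1},(\xi-1)^{-1},(\xi-\mu)^{-1})$ we have $q=-\psi/p^2$. Thus

$$M/\iota\cong\{(\mu,\xi):\ \mu\ne0,1,\ \ p(\xi)\psi(\xi)\ne0\}.$$

The quartic $\psi$ has leading coefficient 3. It shares no root with $p$, because $p$ has simple roots. Since $\psi'=12p$, its own roots are simple. So $M/\iota$ is a fibre bundle over $\mathbb C\setminus\{0,1\}$ whose fibre is a plane with seven punctures.

Recording $\xi$ together with the seven punctures gives a homomorphism $\pi_1(M/\iota)\to B_8$. The strands $0,1,\mu$ determine the image of a loop in the fundamental group of the base, so the kernel lies in the fibre group. The fibre group injects by the Fadell–Neuwirth sequence. Hence the homomorphism is injective.

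Only the four roots of $\psi$ can be permuted. Thus all 72nd powers in $A_J$ lie in one subgroup that embeds in a pure braid group. ∎

## 4. Two elliptic elements

Fix an edge $st$ with label $m\ge3$. The Hecke group is generated by $\alpha(z)=z+2\cos(\pi/m)$ and $\omega(z)=-1/z$. It is the free product of $\langle\omega\rangle\cong\mathbb Z/2$ and $\langle\alpha\omega\rangle\cong\mathbb Z/m$.

The translates of the geodesic $(0,\infty)$ tile $\mathbb H^2$ by ideal $m$-gons. Let $\mathcal F$ be the graph of this tiling, ideal vertices included. It has girth $m$, its vertices are the parabolic fixed points, and $\langle\alpha\rangle$ acts simply transitively on the edges at $\infty$.

The assignment $\rho(s)=\alpha$, $\rho(t)=\omega\alpha\omega$ respects the Artin relation: both sides map to $1$ for even $m$, and to $\omega$ for odd $m$. The formulas $b\langle s\rangle\mapsto\rho(b)\infty$ and $b\langle t\rangle\mapsto\rho(b)0$ define an equivariant immersion $\phi:\Lambda\to\mathcal F$.

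**The lower bound in Theorem A.** Suppose $m\nmid2n$. Then $\rho(st)^n=(\alpha\omega)^{2n}$ and its conjugate $\rho(ts)^n$ are nontrivial rotations with different centres. So $(st)^n$ and $(ts)^n$ do not commute. They are not a free basis either, since $(st)^m=(ts)^m$. Thus, for a uniform exponent $n$, every label divides $2n$. ∎

**Lemma 4.1.** *Let $g\neq1$ fix $x\in X$, and let $n\ne0$ be a multiple of $2L$. If $\xi\in\operatorname{Lk}(x)$ and $d(\xi,g^n\xi)<\pi$, then $g^n$ fixes a point of $\operatorname{Lk}(x)$ at distance less than $\pi/2$ from $\xi$.*

*Proof.* Suppose first that $x$ is not a type 2 vertex with label at least 3. After subdivision if necessary, its link is a complete bipartite graph with edge lengths $\pi/2$, and $g$ preserves both parts. If $g^n$ fixed no vertex of the smallest closed cell containing $\xi$, we would have $d(\xi,g^n\xi)\ge\pi$. The claim follows.

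Now let the link be $\Lambda$, with $m\geq 3$, and rescale its edges to length 1. The geodesic $\gamma$ from $\xi$ to $g^n\xi$ has length less than $m$. We claim that $\rho(g^n)$ fixes $\phi(\eta)$ for some $\eta\in\gamma$.

- If $\rho(g)$ has finite order, then $\rho(g^n)=1$.
- Suppose $\rho(g)$ is parabolic and $\phi\gamma$ misses its fixed vertex. Take an edge at that vertex, with the vertex removed. Its $\langle\rho(g)\rangle$-translates are disjoint, and by planar separation $\phi\gamma$ meets at least $|n|$ of them. So $\gamma$ has length at least $|n|-1\ge m$, a contradiction.
- If $\rho(g)$ is hyperbolic, its axis crosses an edge of $\mathcal F$. The translates of this closed edge are disjoint, and give the same contradiction.

For this $\eta$ we have $d(\eta,g^n\eta)\le d(\eta,g^n\xi)+d(\xi,\eta)<m$, while $\phi(g^n\eta)=\phi(\eta)$. Since $\phi$ is an immersion into a graph of girth $m$, we get $g^n\eta=\eta$. Hence $\eta$ is the midpoint of $\gamma$. ∎

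**Proposition 4.2.** *If $g,h\neq1$ are elliptic, then $g^{72L},h^{72L}$ commute or freely generate $F_2$.*

*Proof.* If the fixed sets meet, then $g,h$ fix a common vertex. Its stabiliser is cyclic or is covered by Proposition 3.1.

Otherwise let $\gamma$ be a shortest segment between these two convex subcomplexes; one exists by [Mar, Lemma 3.1]. It makes angle at least $\pi/2$ with every direction in either fixed set. By Lemmas 2.1(b) and 4.1, it makes angle $\pi$ with $g^n\gamma$ and with $h^n\gamma$ for all nonzero multiples $n$ of $2L$.

Let $w=w_1\cdots w_j$ be an alternating product of such powers. The segments $\gamma,w_1\gamma,w_1w_2\gamma,\dots,w\gamma$ concatenate to a local geodesic, hence a geodesic. So $w\ne1$. ∎

## 5. Flat strips

A *fin* along a geodesic segment $\sigma$ is an isometrically embedded rectangle $\sigma\times[0,\varepsilon]$ with base $\sigma$. Fins along overlapping segments of a geodesic *agree* if they coincide near every interior point of the overlap. Since their intersection is convex, it suffices that they coincide near one such point.

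A *side* of a line $\ell$ is a germ along $\ell$ of flat strips bounded by $\ell$. Near a generic point of $\ell$, the space $X$ is a union of half-discs glued along $\ell$. Distinct sides use distinct half-discs, so they meet at angle $\pi$.

Consider a fin along $\sigma\subset Z$. Along a spoke labelled $s$, it lies in a kite belonging to some edge $st$. Call $t$ its *colour*. The colour does not change at a type 1 vertex. At a type 0 vertex the fin gives a path of length $\pi$ in $\Gamma$, which must consist of two edges labelled 2. Therefore:

> **(5.1)** The colour $t$ is constant along $\sigma$. If $\sigma$ passes through a type 0 vertex between spokes labelled $s$ and $s'$, then $m_{st}=m_{s't}=2$.

We also need the girth lemma [MP, Lemma 3.1]. For $m=m_{st}\ge3$, a trivial word in $A_{st}$ with $2m$ syllables has, up to cyclic permutation and exchanging $s$ with $t$, the form $s^jw\,x^{-j}w^{-1}$. Here $x\in\{s,t\}$, and $w=tst\cdots$ has $m-1$ letters. It has this consequence:

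> **(5.2)** If two vertices of $\Lambda$ are joined by three geodesics of length $\pi$, the corresponding mirror edges lie in one standard tree.

For $m=2$ this is clear. For $m\ge3$, say the first vertex is $\langle s\rangle$. The three geodesics begin with distinct edges $s^i$, and two of the exponents differ by some $j\ge2$. These two geodesics form a cycle spelling a trivial word with $2m$ syllables. The form of this word shows that $s^j$ also fixes the opposite vertex.

**Lemma 5.1.** *Let $\ell$ be an axis of a loxodromic element $h$.*

(a) *Every fin along a segment $\sigma\subset\ell$ of length at least $4|h|$ agrees with a flat strip bounded by $\ell$.*

(b) *If $h$ fixes one side of $\ell$, it fixes all of them. If $\ell$ lies in no standard tree, then $h^2$ fixes all sides. If $\ell\subset\operatorname{Fix}(r)$, then $h$ commutes with $r$, and $\langle r\rangle$ acts simply transitively on the sides, if there are any.*

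*Proof.* Let $\Phi$ be the fin. For (a), it suffices to find $c$ translating $\ell$ by $|h|$ or $2|h|$ such that $c\Phi$ agrees with $\Phi$. After shrinking, the $\langle c\rangle$-translates of $\Phi$ then glue to a locally isometric strip, which is isometrically embedded by [BH, II.4.14].

Suppose $\ell\subset\operatorname{Fix}(r)$. Lemma 2.1(a) shows that $h$ commutes with $r$. A fin or side is determined by the kite it uses at one mirror edge, and $\langle r\rangle$ is simply transitive on these kites. This proves (b), and we can take $c=r^jh$ for a suitable $j$.

Suppose $\ell\subset Z$. Fins and sides are determined by their colours, which $h$ preserves. This proves (b), and we take $c=h$.

Spokes meet mirror edges at right angles, so two possibilities remain. Either $\ell$ passes through an interior point $p$ of a kite, or it passes through a type 2 vertex $p$ between mirror edges in different standard trees. In both cases at most two link paths of length $\pi$ join the two directions of $\ell$ at $p$; in the second case this is (5.2). So there are at most two sides, which gives (b).

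Translating $p$, we may assume that $p,hp,h^2p$ are interior to $\sigma$. Two of $\Phi,h^{-1}\Phi,h^{-2}\Phi$ coincide near $p$. So $c=h$ or $c=h^2$ works. ∎

For loxodromic $h$, let $P(h)$ be the union of the lines parallel to an axis. It is closed and convex, and splits as $T\times\mathbb R$ [BH, II.2.14]. Call the $\mathbb R$-direction *vertical* and its coordinate the *height*, oriented so that $h$ increases it. Since distinct sides meet at angle $\pi$, the space $T$ is an $\mathbb R$-tree.

**Lemma 5.2.** *Let $h=h_1^2$ be loxodromic and let $\ell$ be an axis of $h_1$. Some $h_0\in A$ acts on all of $P(h)$ as the vertical translation by $|h|$. It can be chosen so that either $h=h_0$, or $h=r^jh_0$ with $j\ne0$ and $\ell\subset\operatorname{Fix}(r)$. Moreover,*

$$\operatorname{Min}(g^n)=\operatorname{Min}(g)\quad\text{for every square }g\in A\text{ and every }n\ne0.\tag{5.3}$$

*Proof.* By Lemma 5.1(b), some $h_0$ of the stated form fixes every side of $\ell$. Take a segment in $T$ starting at the point $\ell$, and let $\ell'$ be its last point fixed by $h_0$. Then $\ell'\ne\ell$, and $h_0$ fixes the side of $\ell'$ facing $\ell$. So it fixes all sides of $\ell'$, and $\ell'$ must be the end of the segment. Thus $h_0$ acts trivially on $T$.

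It follows that $\operatorname{Min}(h^n)$ equals $P(h)$ in the first case and $P(h)\cap\operatorname{Fix}(r^{jn})$ in the second. Neither depends on $n\ne0$. For elliptic elements, (5.3) is Lemma 2.1(b). ∎

**Lemma 5.3.** *Let $c\in A$ translate a flat strip $S$ of width $w\ge80$ by $\tau>0$. One of the following holds.*

(i) *For some special $J$ and some $a\in A$, the complex $aX_J$ meets the midline of $S$, and $c\in aA_Ja^{-1}$.*

(ii) *The middle half of $S$ is covered by kites that lie in $S$ and are cells of one unit square grid. The angle $\theta\in[0,\pi/2]$ between a grid direction and the midline satisfies $w<4\tau\sin\theta\cos\theta$.*

*Proof.* At each interior point, $S$ determines a circle of length $2\pi$ in the link. If the point is in an open cell, $S$ therefore contains a neighbourhood of it in that cell. So a segment in a cell which starts out in $S$ stays in $S$ until it reaches $\partial S$.

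Let $a\in S$ be a type 0 vertex at distance more than 4 from $\partial S$. Its circle in $\Gamma$ is a Euclidean triangle, or a 4-cycle with all labels 2. The corresponding kites form a triangle or square of inradius 1, contained in the ball about $a$ of radius $1/\sin(\pi/12)<4$. This polygon lies in $S$. Call it the *tile* centred at $a$, and label its edge through $a\langle s\rangle$ by $s$.

Suppose $d(a,\partial S)>7$, and let $t,s,u$ be consecutive vertices of its cycle. The circle at $a\langle s\rangle$ has four edges. So across the tile edge $s$ there is another tile, centred at some $as^j$, whose cycle also contains $t,s,u$. No triangle of $\Gamma$ has two labels 2. Hence both cycles are the same triangle, or both are 4-cycles. In either case the two tiles are mirror images in $S$.

The midline meets $Z$, so it meets a tile centred at a vertex $a$ within distance 1 of it. By repeated reflection, the *core* $\{x\in S:d(x,\partial S)>11\}$ is covered by tiles of one reflection tiling. If they are triangles, they all lie in $aX_J$ for one Euclidean triangle $J$. Then (i) follows from (2.1).

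Otherwise we have the grid in (ii). Suppose $w\ge4\tau\sin\theta\cos\theta$. The grid-parallel rectangle with diagonal $[a,ca]$, possibly degenerate, lies within $1+\tau\sin\theta\cos\theta$ of the midline. So it lies in the core, and the tiles meeting it form a rectangular block.

In this block, collinear tile edges have the same label. Let $U$ and $V$ be the sets of labels in the two directions. Each has at least two elements. Every $u\in U$ and $v\in V$ label adjacent edges of some tile, so $m_{uv}=2$. Thus $J=U\sqcup V$ is special, and the block lies in $aX_J$. Again (2.1) gives (i). ∎

## 6. Bounded projections and ping-pong

A fin along a segment $\sigma\subset Y$ is *external* to $Y$ if it meets $Y$ only in $\sigma$. Let $\pi_Y$ denote nearest-point projection.

**Proposition 6.1.** *Let $Y$ be $X_J$, or $P(h)$ for a loxodromic $h$. Let $f:Y\to\mathbb R$ be 1-Lipschitz, and suppose that it varies by at most $D$ on every segment with an external fin. If $Y=P(h)$, assume also $D\ge3|h|$. Then $f\circ\pi_Y$ varies by at most $15LD$ on every geodesic disjoint from $Y$.*

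*Proof.* Let $[x,y]$ miss $Y$, and suppose that $p=\pi_Y(x)$ and $q=\pi_Y(y)$ are distinct. The segments $[p,x]$ and $[y,q]$ are disjoint. Removing backtracking from $[p,x][x,y][y,q]$ gives an embedded path $\alpha$ made of three geodesics. It meets $Y$ only at $p$ and $q$.

The set $Y$ meets each kite in a convex polygon, possibly degenerate. Indeed, if $P(h)$ meets the interior of a kite, the intersection is a band of parallel vertical chords. Triangulate $X$ linearly, with finitely many triangles in each kite, so that $Y$ and $\alpha$ are subcomplexes.

*A minimal diagram.* Choose an edge path $\beta\subset Y$ from $p$ to $q$ and a disc diagram $\Delta$ for $\alpha\beta^{-1}$. Minimise first the number of triangles and then the number of edges of $\beta$. Give $\Delta$ the pulled-back metric. Minimality has three consequences.

- The diagram is reduced, so its links immerse in the links of $X$.
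- It is a disc. A repeated boundary vertex would be visited twice by $\beta$, and the subdiagram between the visits could be removed.
- No triangle with an edge on $\beta$ maps into $Y$. Otherwise we could push $\beta$ across it.

Interior vertices of $\Delta$ have angle at least $2\pi$. Vertices interior to the three geodesics of $\alpha$ have angle at least $\pi$.

Vertices interior to $\beta$ also have angle at least $\pi$. Otherwise the link path would be a geodesic of length less than $\pi$ between two directions in $Y$. By convexity its triangles would map into $Y$.

At such a vertex of $\beta$, call the angle minus $\pi$ the *excess*. Gauss–Bonnet says that the total curvature of $\Delta$ is $2\pi$. Only the four corners can contribute positively, each at most $\pi$. So the total excess is at most $2\pi$.

Put $\delta=\pi/(2L)$, and cut $\beta$ each time the accumulated excess reaches $\delta$. This gives at most $4L+1\le5L$ subpaths, each with total excess less than $\delta$ at its interior vertices. It suffices to show that $f$ varies by at most $3D$ on each such subpath $\beta'$.

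*Straight pieces.* Call a subpath *straight* if it has no excess at interior vertices. It maps to a geodesic. Each compact subsegment of its interior bounds a thin rectangle in $\Delta$. This rectangle maps locally isometrically to $X$, so it gives a fin.

The fin is external. Otherwise, by convexity, $Y$ would contain its germ along the interior of the base, and hence a triangle adjacent to $\beta$. So $f$ varies by at most $D$ on each straight subpath.

*Slopes.* All angles of kites are multiples of $\delta$. A segment in a kite therefore has an *unsigned slope* in $(\mathbb R/\delta\mathbb Z)/\pm$, namely its angle with any edge of the kite. This is $A$-invariant, and is zero on the original 1-skeleton.

Pull back the edge directions of the kites to the triangles of $\Delta$. Modulo $\delta$, they match across interior edges. After orienting $\Delta$, each edge of $\beta$ thus has a *slope* in $\mathbb R/\delta\mathbb Z$ lifting its unsigned slope. Up to sign, the total excess between two edges is congruent modulo $\delta$ to the difference of their slopes. Consequently, two edges of $\beta'$ with equal slope belong to one straight subpath.

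If $Y=X_J$, all edges of $\beta$ lie in the original 1-skeleton. So $\beta'$ is straight.

If $Y=P(h)$ is not a line, each edge of $\beta$ is vertical or lies in the original 1-skeleton. Any two distinct vertical lines bound a flat strip, and the edge directions match modulo $\delta$ throughout that strip. So all vertical segments have the same unsigned slope. At most three slopes occur, and $\beta'$ consists of at most three straight pieces.

Finally suppose $Y=P(h)$ is a line. Then $\beta'$ does not backtrack, since that would require excess at least $\pi$. If it were longer than $9|h|$, it would contain points $z,h^4z,h^8z$ interior to edges. Their slopes agree up to sign, so two are equal. This gives a fin of length at least $4|h|$, and Lemma 5.1(a) contradicts the assumption that $P(h)$ is a line. So $\beta'$ has length at most $9|h|\le3D$. ∎

For the rest of this section, let $Y\subset X$ be nonempty, closed and convex. Let $f:X\to\mathbb R$ be 1-Lipschitz and vary by at most $B>0$ on geodesics disjoint from $Y$. By continuity the same bound holds if only the interior of the geodesic misses $Y$. Cutting a geodesic where it enters and leaves $Y$ gives:

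> **(6.1)** If $C$ is convex and $C\cap Y$ is empty or has diameter at most $B$, then $f$ varies by at most $3B$ on $C$.

**Lemma 6.2.** *Suppose that $f(hx)=f(x)+\lambda$ for all $x$, where $\lambda>0$. Let $g\ne1$, and assume:*

(a) *$f$ varies by at most $3B$ on some $\langle g\rangle$-orbit $O$;*

(b) *$f$ varies by at most $4B$ on $g^nY$, for each $n\ne0$.*

*Then $g$ and $h^k$ freely generate $F_2$ whenever $k\lambda>20B$.*

*Proof.* Choose $o\in O$ and $y\in Y$ with $d(o,y)<d(O,Y)+B$, and normalise $f(o)=0$. The points of $g^n[o,y]$ at distance less than $d(O,Y)$ from $g^no$ miss $Y$. Hence $|f(g^ny)|\le3B+B+B$. By (b), $|f|\le9B$ on $g^nY$ for every $n\ne0$.

Let $\Omega=\{|f|>10B\}$. Take $x\in X$ and $n\ne0$. On a geodesic from $x$ to $Y$, let $z$ be the first point in $Y\cup g^nY$.

- If $z\in g^nY$, then $|f(x)|\le10B$, because $[x,z)$ misses $Y$.
- If $z\in Y$, then $|f(g^{-n}x)|\le10B$, because $g^{-n}z\in g^{-n}Y$ and $g^{-n}[x,z)$ misses $Y$.

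Thus $g^n\Omega\subset X\setminus\Omega$. Also $h^{kn}(X\setminus\Omega)\subset\Omega$. Both sets are nonempty, so the ping-pong lemma applies. ∎

## 7. Proof of Theorem A

Replace $g,h$ by their squares, so that (5.3) applies to both. Put $k=N/2=720\,000L$, a multiple of $72L$. We must show that $g^k,h^k$ commute or freely generate $F_2$.

We may assume $g,h\ne1$. By Proposition 4.2 and symmetry, we may assume that $h$ is loxodromic and $|g|\le|h|$. Set

$$\tau=|h|\ge1,\qquad D=1600\tau,\qquad B=15LD=24\,000L\tau.$$

We will use Lemma 6.2 with $\lambda\ge\tau/\sqrt2$. This suffices, since $720\,000/\sqrt2>480\,000$.

### Case 1: $h$ lies in a conjugate of $A_J$ with $J$ special

After conjugating, $h\in A_J$. We take $Y=X_J$. This complex contains a neighbourhood of each interior point of its kites and mirror edges. So a segment $\sigma$ with an external fin lies in $Z$, and the fin has colour $t\notin J$.

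If $J$ is a triangle, let $f$ be the projection of $Y$ to an axis of $h$ in $Y$, identified with $\mathbb R$. Then $\lambda=\tau$. By (5.1) and two-dimensionality, $\sigma$ has no type 0 vertex in its interior. So it has length at most $2\le D$.

If $J=U\sqcup V$ is a product, write $h=(h_U,h_V)$. We may assume that $\lambda=|h_U|\ge\tau/\sqrt2$ and, after conjugating, that the axis $\ell_U\subset X_U$ of $h_U$ contains the vertex 1. Shrink $U$ to the set of labels occurring on $\ell_U$. Then enlarge $V$ to the set of all generators joined to every element of $U$ by an edge labelled 2. The new $J$ is still special, and $h\in A_J$.

Let $f$ be the projection $X_U\times X_V\to X_U\to\ell_U\cong\mathbb R$. The segment $\sigma$ is parallel to one of the factors. If $f$ varied by more than $\tau$ on it, all labels of $U$ would occur on it. Then (5.1) would give $t\in V$, a contradiction.

In both situations Proposition 6.1 applies. Extend $f$ to $X$ by composing with $\pi_Y$.

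If $g\in A_J$, we are done by Proposition 3.1. Suppose $g\notin A_J$. Then no positive power $g^n$ lies in $A_J$. Otherwise $Y$ would contain a point $x\in\operatorname{Min}(g^n)=\operatorname{Min}(g)$, and $gx\in[x,g^nx]\subset Y$ would contradict (2.1).

So $g^nY\cap Y=\emptyset$ for $n\ne0$, which gives (b) of Lemma 6.2. If $g$ is elliptic, a fixed point gives (a). If $g$ is loxodromic, an axis meets $Y$ in length at most $|g|\le B$ by (2.1), and (6.1) gives (a). This finishes Case 1.

### Case 2: $h$ lies in no such conjugate

Take $Y=P(h)=T\times\mathbb R$. Let $f$ be the height composed with $\pi_Y$, so that $\lambda=\tau$. Let $h_0$ and $\ell$ be as in Lemma 5.2.

**Step 1. Every vertical strip of width at least 80 satisfies Lemma 5.3(ii), with $c=h_0$.**

If $h=h_0$, alternative (i) is excluded by hypothesis. If $h=r^jh_0$ with $j\ne0$, we show that there is no such strip.

Otherwise $\ell$ bounds a vertical strip $S$ of width 40. Then $S\cup rS$ is a vertical strip of width 80 with midline $\ell$. Alternative (ii) fails for it, because $\ell$ lies in the 1-skeleton and so $\sin\theta\cos\theta=0$. Hence $h_0\in aA_Ja^{-1}$, where $aX_J$ meets $\ell\subset\operatorname{Fix}(r)$. By (2.1), $r$ lies in $aA_Ja^{-1}$, and so does $h$. This is a contradiction.

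It follows that $\operatorname{diam}T\le\max(80,2\tau)\le80\tau$. Let $\ell_0$ be the vertical line over the circumcentre of $T$. Any element taking a vertical line to a parallel line preserves $Y$ and its splitting, and hence preserves $\ell_0$. In particular $\ell_0$ is an axis of $h$.

For a segment $\sigma\subset Y$ of length $D$, let $w$ be the length of its projection to $T$. Call $\sigma$ *thin* if $w<80$, and *wide* otherwise.

If $\sigma$ is thin, parametrise it by $[0,D]$ with increasing height. Its horizontal speed is less than $1/(20\tau)$. So for $0\le u\le\tau$, the point at height $u$ above $\sigma(t)$ is within $\sqrt2/20<0.1$ of $\sigma(t+u)$. In particular,

$$d(h_0\sigma(t),\sigma(t+\tau))<0.1\qquad(0\le t\le D-\tau).\tag{7.1}$$

Every vertical segment of length $\tau$ meets $Z$, by Lemma 2.1(d) and $h_0$-invariance. Hence there are $t_0\in[\tau,2\tau]$ and a vertex $v$ of type 0 or 1 with

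$$d(v,\sigma(t_0))<0.6.\tag{7.2}$$

If $\sigma$ is wide, it crosses a vertical strip $S$ of width $w$ with horizontal speed $\nu=w/D$. By Step 1, the middle half of $S$ carries a square grid, and

$$\text{both grid directions have horizontal speed greater than }w/(4\tau)=400\nu.\tag{7.3}$$

In particular $\sigma$ is not parallel to a grid direction.

**Step 2. No segment $\sigma\subset Y$ of length $D$ has an external fin.**

If $\sigma$ is vertical, apply Lemma 5.1(a) to $h_0$. The fin agrees with a flat strip, and that strip lies in $Y$.

If $\sigma$ is not vertical and meets the interior of a kite, the vertical strip it spans contains a neighbourhood in $X$ of an interior point of $\sigma$. So no fin is external.

The remaining possibility is that $\sigma$ is not vertical and lies in the 1-skeleton. It is thin by (7.3). The points $\sigma(t_0)$ and $\sigma(t_0+\tau)$ are within $0.7$ of $v$ and $h_0v$, respectively. By Lemma 2.1(c) they lie on edges at these vertices. Since $\sigma$ continues for at least distance 1 in both directions from each point, it passes through both $v$ and $h_0v$. So it is vertical, a contradiction.

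Proposition 6.1 now shows that $f$ varies by at most $B$ on geodesics missing $Y$.

**Step 3. Let $c$ be loxodromic with $|c|\le\tau$. If an axis of $c$ contains a segment $\sigma\subset Y$ of length $D$, then $c^2$ commutes with $h_0$, and so preserves $\ell_0$.**

Suppose $\sigma$ is thin. Inverting $c$ if necessary, $c\sigma(t)=\sigma(t+|c|)$. By (7.1), both $ch_0\sigma(t_0)$ and $h_0c\sigma(t_0)$ are within $0.1$ of $\sigma(t_0+\tau+|c|)$. So the commutator $(h_0c)^{-1}ch_0$ moves $v$ by less than $0.2+1.2<2$. It is trivial by Lemma 2.1(c).

Suppose $\sigma$ is wide. Regard $S$ as a subset of the Euclidean plane, and reparametrise so that $\sigma(0)$ is the midpoint of $\sigma$. Let $\mathbf u$ be the vector by which $c^2$ translates $\sigma$. It has length at most $2\tau$.

Near its midpoint $\sigma$ crosses interiors of kites, so every fin there agrees with one of the two fins supplied by $S$. The element $c$ either preserves these two fins or exchanges them. Hence $c^2$ is the translation by $\mathbf u$ on a neighbourhood in $S$ of $\sigma([-3\tau,3\tau])$.

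Choose $x=\sigma(t)$ interior to a kite, with $|t|\le\tau$, and put $y=h_0x$. For $i=1,2$, let the line through $y$ in the $i$-th grid direction meet the line of $\sigma$ at $y_i$. The points $x$ and $y$ have the same horizontal coordinate, so (7.3) gives $|y-y_i|\le|x-y_i|/400$. Since $|x-y|=\tau$, we get $|x-y_i|<2\tau$. Thus $y_1,y_2\in\sigma([-3\tau,3\tau])$.

Let $R$ be the smallest rectangle of grid squares containing $y_1$ and $y_2$. The points $y,y_1,y_2,y_1+y_2-y$ lie within $7\nu\tau$ of the midline. So $R$ and $R+\mathbf u$ lie within $9\nu\tau+2<w/4$ of the midline. Consider

$$C=\{z\in R:\ c^2z=z+\mathbf u\}.$$

This set is closed, and it is convex by uniqueness of geodesics. It contains a neighbourhood in $R$ of $[y_1,y_2]$, so it is the closure of its interior.

If $C$ contains an open subset of a grid square $\kappa$, then the kite $c^2\kappa$ overlaps a grid square and so equals it. The restriction of $c^2$ to $\kappa$ is then a planar isometry, which must be the translation by $\mathbf u$. Thus $C$ is a convex union of grid squares, that is, a rectangle. It contains $y_1$ and $y_2$, so it contains $y$. Therefore

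$$c^2h_0x=h_0x+\mathbf u=h_0(x+\mathbf u)=h_0c^2x.$$

Since $x$ has trivial stabiliser, $c^2$ commutes with $h_0$.

**Step 4. Conclusion.**

Suppose some $g^n$ with $n\ne0$ preserves $\ell_0$. Then $\ell_0\subset\operatorname{Min}(g^{2n})=\operatorname{Min}(g)$, and $g$ acts on $\ell_0$ by a translation, possibly trivial. So $g$ and $h$ commute, by Lemma 2.1(e).

Suppose no such power preserves $\ell_0$. If $g$ is elliptic, a fixed point gives (a) of Lemma 6.2. If $g$ is loxodromic, Step 3 shows that an axis meets $Y$ in length at most $D\le B$, and (6.1) gives (a).

For (b), fix $n\ne0$. The line $g^n\ell_0$ is an axis of $c=g^nh_0g^{-n}$, and $|c|=\tau$. If it shared a segment of length $D$ with $Y$, Step 3 would make $\ell_0$ an axis of $c^2$. Then $g^n\ell_0$ would be parallel to $\ell_0$, so $g^n$ would preserve $\ell_0$, contrary to assumption.

By (6.1), $f$ varies by at most $3B$ on $g^n\ell_0$. It therefore varies by at most $3B+160\tau\le4B$ on $g^nY$. Lemma 6.2 applies, and Theorem A is proved. ∎

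## 8. Proof of Theorem B

Let $H=\langle\Sigma\rangle$. Consider the elements $uw^Nu^{-1}$, where $u,w$ are words in $\Sigma^{\pm1}$, one of length at most 1 and the other of length at most 2. They have word length at most $2N+2$. If two of them do not commute, they freely generate $F_2$ by Theorem A. The growth bound then follows, since the $n$-ball of $F_2$ has at least $3^n$ elements.

Assume they all commute. We show that $H$ is virtually abelian, using two observations.

First, *whenever $H$ acts on an $\mathbb R$-tree, it fixes a point or preserves a line.* If there is no fixed point, Serre's lemma gives a hyperbolic word $w$ of length at most 2. For each $s\in\Sigma$, the elements $w^N$ and $sw^Ns^{-1}$ commute, so they have the same axis. Thus $H$ preserves that axis.

Second, *the stabiliser in $A$ of a line or flat plane of $X$ is virtually abelian.* For a line, use Lemma 2.1(e). A flat plane is tiled by kites, which have trivial stabilisers. So its stabiliser acts on it faithfully and discretely, and Bieberbach's theorem applies.

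Suppose all elements of $\Sigma$ are elliptic. Their $N$-th powers commute, so they have a common fixed point. By Lemma 2.1(b), $H$ fixes this point, and hence a vertex. A nonabelian vertex group is $\langle x,y\mid x^2=y^m\rangle$ for odd $m$, or $\langle x,y\mid[x^{m/2},y]\rangle$ for even $m$. It acts on a tree with cyclic vertex stabilisers. By the first observation, $H$ is virtually abelian.

Now suppose $a\in\Sigma$ is loxodromic, and write $P(a)=T\times\mathbb R$. If every $s\in\Sigma$ takes an axis of $a$ to a parallel line, then $H$ acts on $T$. It therefore preserves a line or a flat plane in $X$, and we are done.

Otherwise, for some $s\in\Sigma$, the axes of $b=sa^Ns^{-1}$ are not vertical. As $b$ commutes with $a^N$, it acts on $T$, and it does so without a fixed point. The product of its axis in $T$ with $\mathbb R$ is a flat plane $E$. The group $G=\langle a^N,b\rangle$ acts cocompactly on $E$, and the centraliser of $G$ preserves $E$.

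For $u\in\Sigma$, the group $uGu^{-1}$ centralises $G$ by assumption. So it preserves $E$, and it acts cocompactly on $uE$. The convex function $d(\cdot,E)$ is therefore bounded on $uE$, and hence constant. If the constant were positive, $X$ would contain a three-dimensional flat slab [BH, II.2.12], which is impossible. So $uE=E$. Thus $H$ preserves $E$ and is virtually abelian. ∎

## References

- [AF] Y. Antolín, I. Foniqi, *Subgroups of even Artin groups of FC-type*, 2023.
- [All] D. Allcock, *Braid pictures for Artin groups*, Trans. Amer. Math. Soc. 354 (2002).
- [Bau] A. Baudisch, *Subgroups of semifree groups*, Acta Math. Acad. Sci. Hungar. 38 (1981).
- [BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
- [Bri] M. Bridson, *On the semisimplicity of polyhedral isometries*, Proc. Amer. Math. Soc. 127 (1999).
- [CD] R. Charney, M. Davis, *The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups*, J. Amer. Math. Soc. 8 (1995).
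- [GJN] R. Gupta, K. Jankiewicz, T. Ng, *Groups acting on CAT(0) cube complexes with uniform exponential growth*, arXiv:2006.03547.
- [HMS] M. Hagen, A. Martin, G. Sartori, *Combination theorems for Wise's power alternative*, arXiv:2503.20620.
- [LM] C. Leininger, D. Margalit, *Two-generator subgroups of the pure braid group*, Geom. Dedicata 147 (2010).
- [Mar] A. Martin, *The Tits alternative for two-dimensional Artin groups and Wise's power alternative*, arXiv:2210.06369.
- [MP] A. Martin, P. Przytycki, *Abelian subgroups of two-dimensional Artin groups*, arXiv:2007.08288.
- [Ngu] Nguyễn Việt Dũng, *The fundamental groups of the spaces of regular orbits of the affine Weyl groups*, Topology 22 (1983).
- [OP] S. Oh, J. Park, *From algebraic orthogonality to RAAG embedding obstructions in hierarchically hyperbolic groups*, arXiv:2608.09535.
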